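# Uniquely ergodic exact flows have zero helicity: a proof without Floer homology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed 3-manifold with a volume form $\Omega$. A smooth vector field $X$ is *exact* if $\iota_X\Omega=d\upsilon$ for some 1-form $\upsilon$. Its *helicity* is $\int_M\upsilon\wedge d\upsilon$. It is *uniquely ergodic* if normalized volume is its only invariant probability measure.

**Theorem** (Taubes [T2, Theorem 1]). *An exact, uniquely ergodic vector field on a closed 3-manifold has zero helicity.*

**Previous proofs.** Taubes's proof uses the machinery of his proof of the Weinstein conjecture [T1]:

- monopole Floer homology and its nonvanishing theorem [KM];
- generic perturbations and piecewise smooth min-max families of solutions;
- a heat-kernel asymptotic formula for spectral flow;
- the vortex analysis that produces closed orbits.

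Ginzburg and Niche [GN] gave the shortest known deduction. They show that a counterexample would be a reparametrized Reeb flow, and then quote the three-dimensional Weinstein conjecture. The only known general proof of that conjecture is Taubes's (see [H, §1.2]), so the same machinery is needed. Prasad [P] obtains the conclusion whenever a suitable pseudoholomorphic curve exists, and constructs such curves in many cases using Gromov–Witten and Seiberg–Witten invariants. The limit measures of Taubes's solutions are studied further in [EPT].

**What is new.** We prove the full theorem without any of the four ingredients above, the Weinstein conjecture, holomorphic curves, or the index theorem. The Seiberg–Witten equations remain, as the Lagrange multiplier equations of a constrained problem. Floer homology is replaced by one finite-dimensional ODE and a mod 2 count of zeros. The vortex analysis is replaced by a weak limit. We assume only textbook facts about spinors [LM], Sobolev spaces, elliptic regularity and eigenvalue perturbation [K]. The saving comes from using unique ergodicity throughout the argument, and we make no claim about closed orbits.

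The equations, the estimate in Lemma 1(a), and the idea of differentiating the action in the parameter $r$ are Taubes's. The reduction to a Reeb field is due to [GN]. Recovering a connection from a spinor is an idea of Loss and Yau [LY]. The truncation and linking arguments are in the tradition of [BR, F, M]. Everything we need from these sources is proved here.

**Plan.** For a suitable multiple $v$ of $X$ by a function, we study Dirac operators $D_a$ and pairs $(a,\varphi)$ with $\langle D_a\varphi,\varphi\rangle\le0$. We take a family of such pairs near $a=r_1v$ and deform it while a parameter moves from $r_1$ to a much larger $r_2$. Only Seiberg–Witten solutions can obstruct the deformation (§5). Unique ergodicity constrains them enough to find an unobstructed route (§3). But $D_{r_2v}$ has fewer negative eigenvalues than $D_{r_1v}$ (§4), and a Borsuk–Ulam argument gives a contradiction (§6).

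## 2. Setup

Suppose that $X$ is a counterexample, with flow $\phi_t$. The form $\lambda=T^{-1}\int_0^T\phi_t^*\upsilon\,dt$ satisfies $d\lambda=\iota_X\Omega$. By unique ergodicity, $\lambda(X)$ converges uniformly, as $T\to\infty$, to the mean of $\upsilon(X)$. This mean is nonzero because $\upsilon(X)\Omega=\upsilon\wedge d\upsilon$. So $\lambda\wedge d\lambda=\lambda(X)\Omega$ is a volume form for large $T$.

Orient $M$ by this form, rescale $\lambda$ so that the volume is 1, and put $v=X/\lambda(X)$. Choose a metric in which $v$ is a unit normal to $\ker\lambda$ and $d\lambda$ is the area form on $\ker\lambda$. Identify vector fields with 1-forms. Then
$$|v|=1,\qquad \operatorname{curl}v=v,\qquad \operatorname{vol}(M)=1 .$$
From now on we use unique ergodicity only in the following form.

**(U)** *A finite signed measure $\nu$ with $\operatorname{div}(\nu v)=0$ is a constant multiple of the Riemannian volume.*

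Indeed, $\nu/\lambda(X)$ is $X$-invariant, as are its positive and negative parts. So these measures $\nu$ form a one-dimensional space, which contains the volume.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_p$ for the $L^p$ norm, and $C$ for positive constants that may change from line to line. Put $\operatorname{cs}(a)=\langle a,\operatorname{curl}a\rangle$. Hodge theory gives
$$|\operatorname{cs}(a)|\le C\|\operatorname{curl}a\|_{H^{-1}}\|\operatorname{curl}a\|. \tag{1}$$

Fix a spin structure. The spinor bundle has a Hermitian product $(\cdot,\cdot)$, linear in the first slot. Write Clifford multiplication using Hermitian endomorphisms $\sigma(x)$ with
$$\sigma(x)\sigma(y)=x\cdot y-i\sigma(x\times y).$$
For a real 1-form $a$ and an orthonormal frame $e_j$, set
$$\nabla^a=\nabla+ia,\qquad D_a=-i\sum_j\sigma(e_j)\nabla^a_j=D_0+\sigma(a).$$
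Define the vector field $q(\psi)$ by $q(\psi)\cdot x=(\sigma(x)\psi,\psi)$. It has length $|\psi|^2$ and determines $\psi$ pointwise up to phase. The Lichnerowicz formula is
$$D_a^2=(\nabla^a)^*\nabla^a+\tfrac14\mathrm{Scal}-\sigma(\operatorname{curl}a). \tag{2}$$

The next two inequalities hold with $C$ independent of $a$:
$$\|\psi\|_6^2+\|q(\psi)\|_{W^{1,3/2}}\le C(\|\nabla^a\psi\|^2+\|\psi\|^2), \tag{3}$$
$$\int (v\cdot\operatorname{curl}a)|\psi|^2\le C(\|\nabla^a\psi\|^2+\|\psi\|^2). \tag{4}$$
The first follows from the Kato, Sobolev and Hölder inequalities. For the second, apply (2) to $\psi$, take the real inner product with $\sigma(v)\psi$, and integrate by parts once.

If $D_a\psi=0$ on an open set, then there
$$\operatorname{div}q(\psi)=0,\qquad \operatorname{curl}a\times q(\psi)=\operatorname{div}T(a,\psi), \tag{5}$$
where $T_{jk}=\operatorname{Im}(\sigma(e_j)\nabla^a_k\psi,\psi)$. The first identity follows from $\operatorname{div}q(\psi)=2\operatorname{Re}(iD_a\psi,\psi)$. For the second, the Dirac equation gives, in a synchronous frame,
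$$\sum_j\nabla_jT_{jk}=\operatorname{Im}\sum_j\big(\sigma(e_j)[\nabla^a_j,\nabla^a_k]\psi,\psi\big)=da\big(q(\psi),e_k\big).$$
The Riemannian curvature drops out because it contributes a real multiple of the Hermitian endomorphism $\sigma(\mathrm{Ric}\,e_k)$.

Let $\mathcal H$ be the space of harmonic 1-forms, and $\Gamma\subset\mathcal H$ the lattice of those with periods in $2\pi\mathbb Z$. For $\gamma\in\Gamma$, multiplication by a circle-valued function conjugates $\nabla^{a+\gamma}$ to $\nabla^a$. In compactness arguments we may therefore assume that the harmonic part of $a$ is bounded.

## 3. Solutions under unique ergodicity

A *solution at* $r>0$ is a smooth pair $(a,\psi)$ with $\operatorname{div}a=0$ and
$$D_a\psi=0,\qquad \operatorname{curl}a=rv-q(\psi). \tag{SW}$$
For any $a$, put $E=\langle v,\operatorname{curl}a\rangle$ and define the normalized action
$$P(r,a)=1-\frac{\operatorname{cs}(a-rv)}{r^2}=\frac{2E}{r}-\frac{\operatorname{cs}(a)}{r^2}.$$
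Its partial derivative at fixed $a$ satisfies
$$r\,\partial_rP=2\Big(\frac Er-P\Big)=\frac{\operatorname{cs}(a)}{r^2}-P. \tag{6}$$

**Lemma 1.** *There are $C,\kappa>0$ such that all solutions with $r$ large satisfy:*

(a) $|\operatorname{cs}(a)|\le Cr^{2/3}\bar E^{4/3}$, *where* $\bar E=1+|E|$;

(b) $1-E/r\ge2\kappa|1-P|^{3/4}$.

*Proof.* Write $B=\operatorname{curl}a$, $q=q(\psi)$ and $f=B\cdot v=r-q\cdot v$. At a maximum of $|\psi|^2$, (2) gives $-C|\psi|^2\le B\cdot q\le r|\psi|^2-|\psi|^4$. Hence
$$|\psi|^2\le r+C,\qquad -C\le f\le Cr,\qquad \|f\|_1\le C\bar E. \tag{7}$$
We have $\langle B,q\rangle=rE-\|B\|^2=r(r-E)-\|q\|^2$. So integrating (2) gives both
$$\|\nabla^a\psi\|^2+\|B\|^2\le Cr\bar E \tag{8}$$
and
$$\|\nabla^a\psi\|^2+\|q\|^2\le r(r-E)+C\|\psi\|^2. \tag{9}$$
Since $B\times q=rB\times v$, it follows from (5), (7) and (8) that
$$B\times v=\operatorname{div}T(a,\psi/\sqrt r),\qquad \|B\times v\|_{H^{-1}}\le C\bar E^{1/2}. \tag{10}$$
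Now $B=fv+v\times(B\times v)$ and $L^{6/5}\subset H^{-1}$. Thus (7) and (10) give $\|B\|_{H^{-1}}\le Cr^{1/6}\bar E^{5/6}$. With (1) and (8), this proves (a).

For (b), use $f\ge r-|q|$ in (4), and then use (9):
$$r\|\psi\|^2\le \|q\|^2+C\|\nabla^a\psi\|^2+C\|\psi\|^2\le C\big(r(r-E)+C\|\psi\|^2\big).$$
So $\|q\|_1=\|\psi\|^2\le C(r-E)$ for large $r$. Since $\operatorname{curl}(a-rv)=-q$ and $|q|\le Cr$, (1) gives
$$r^2|1-P|\le C\|q\|_{6/5}\|q\|\le Cr^{2/3}\|q\|_1^{4/3}\le Cr^{2/3}(r-E)^{4/3}.\qquad\square$$

**Lemma 2.** *There is a constant $E_0$ such that, for any sequence of solutions with $r\to\infty$:*

(a) *along a subsequence, $E/r\to x\in[0,1]$ and $\operatorname{cs}(a)/r^2\to x^2$, so that $P\to2x-x^2$;*

(b) *if $E$ is bounded, then $E\to E_0$.*

*Proof.* (a) By (7), a subsequence of $B/r$ converges weakly in $L^2$. The limit is divergence-free, and it is parallel to $v$ by (10). By (U) it equals $xv$ for a constant $x=\lim E/r$. This lies in $[0,1]$ by (7) and Lemma 1(b). Since $\operatorname{curl}^{-1}$ is compact, $\operatorname{cs}(a)/r^2\to\operatorname{cs}(xv)=x^2$.

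(b) Locally choose a smooth spinor $\chi$ with $q(\chi)=v$. Since $\operatorname{div}v=0$, the spinor $D_0\chi$ is pointwise real-orthogonal to $i\chi$. The real orthogonal complement of $i\chi$ consists of the spinors $\sigma(y)\chi$, with $y$ a real vector. So there is a unique real 1-form $a_0$ with $D_{a_0}\chi=0$. Changing the phase of $\chi$ changes $a_0$ by a closed form. Hence $B_0=\operatorname{curl}a_0$ is globally defined. Put $E_0=\langle B_0,v\rangle$.

Suppose that $E$ is bounded. It suffices to prove $E\to E_0$ along a subsequence. By (7) and (10), $B$ is bounded in $L^1+H^{-1}\subset W^{-1,4/3}$. So we may assume that $a$ is bounded in $L^{4/3}$. By (7) and (8), $\varphi=\psi/\sqrt r$ is bounded in $L^\infty$ and $\nabla^a\varphi$ is bounded in $L^2$. Thus $\varphi$ is bounded in $W^{1,4/3}$. Along a subsequence:

- $a\rightharpoonup a_\infty$ in $L^{4/3}$, and $f$ converges weakly to a finite signed measure;
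- $\varphi\to\varphi_\infty$ weakly in $W^{1,4/3}$ and strongly in $L^4$;
- consequently $\nabla^a\varphi\rightharpoonup\nabla^{a_\infty}\varphi_\infty$ in $L^2$.

So $D_{a_\infty}\varphi_\infty=0$. Also $q(\varphi_\infty)=v$, because $B/r\to0$ in $L^2$ by (8).

Locally, therefore, $\varphi_\infty=u\chi$ with $u\in W^{1,4/3}$ and $|u|=1$. The Dirac equation becomes $\sigma(\theta)\chi=0$, where
$$\theta=a_\infty-a_0-i\bar u\,du .$$
This form is real, so $\theta=0$. It follows that $\nabla^{a_\infty}\varphi_\infty=u\nabla^{a_0}\chi$, and hence $T(a,\varphi)\to T(a_0,\chi)$ as distributions.

By (10) and (5), $B_\infty=\operatorname{curl}a_\infty$ satisfies $B_\infty\times v=B_0\times v$. Thus $B_\infty-B_0=\nu v$ for a finite signed measure $\nu$. By (U), $\nu$ is a multiple of the volume. So $a_\infty$ is smooth by elliptic regularity, and $u$ is smooth because $\theta=0$. Now $d\theta=0$ gives $B_\infty=B_0$, and so $E\to E_0$. $\square$

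**Proposition 3.** *Put $L=2|E_0|+1$. There is $r_0>L$ such that every solution with $r\ge r_0$ satisfies:*

(i) $P<1+\kappa^4$, *and* $r\partial_rP<-4\kappa(P-1)^{3/4}$ *if* $P>1$;

(ii) $r\partial_rP<P^{5/4}-P$ *if* $L/r\le P<1$;

(iii) $rP\ne L$.

*Moreover, for each $\rho\ge L$, there are no solutions with $L\le rP\le\rho$ once $r$ is large enough.*

*Proof.* By (6) and Lemma 1(b),
$$r\partial_rP\le2(1-P)-4\kappa|1-P|^{3/4}. \tag{11}$$
Together with Lemma 2(a), this gives (i).

For the other claims, take a sequence of counterexamples with $r\to\infty$, and let $x$ be as in Lemma 2(a). If $x=0$, Lemma 1(a) gives $rP=2E+o(\bar E)$. As $rP\ge L\ge1$, we then have
$$\bar E\le CrP. \tag{12}$$

If $L\le rP\le\rho$, then $P\to0$, so $x=0$ and $E$ is bounded. Lemmas 1(a) and 2(b) give $rP\to2E_0<L$, a contradiction. This proves (iii) and the last claim.

By (6), the inequality in (ii) is equivalent to $\operatorname{cs}(a)/r^2<P^{5/4}$. It holds far along the sequence in each of three cases.

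- If $x=0$, Lemma 1(a) and (12) give $\operatorname{cs}(a)/r^2\le CP^{4/3}$, and $P\to0^+$.
- If $0<x<1$, then $x^2<x^{5/4}<(2x-x^2)^{5/4}$.
- If $x=1$, use (11), noting that $P\to1^-$ and $P^{5/4}-P=O(1-P)$. $\square$

## 4. Eigenvalues

The spectrum of $D_a$ is discrete and unbounded in both directions. List it with multiplicity as a nondecreasing sequence $\mu_j(a)$, $j\in\mathbb Z$, depending continuously on $a$. Such a labelling is unique up to a constant shift of $j$, and each $\mu_j$ is 1-Lipschitz for the sup norm.

**Lemma 4.** *For each $j$, if $r$ is large enough, then $\mu_j(rv+h)>1$ for all $h\in\mathcal H$.*

*Proof.* *The labels are periodic.* The quaternionic structure on spinors conjugates $D_a$ to $D_{-a}$. Comparing labels at $a=0$ gives $\mu_j(-a)=\mu_j(a)$. For $\gamma\in\Gamma$ there is $k$ with $\mu_j(a+\gamma)=\mu_{j+k}(a)$ for all $j$ and $a$. Taking $a=-\gamma/2$ shows that $k=0$.

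*Small eigenvalues move up.* Put $a=rv+h$. An eigenvalue $\mu=\mu_j(a)$ is piecewise analytic in $r$, with $\mu'=\langle\sigma(v)\varphi,\varphi\rangle$ for a unit eigenspinor $\varphi$. By (2) and (4),
$$r\mu'\ge\|\nabla^a\varphi\|^2-C-\mu^2\ge r/C-C-\mu^2 .$$
So there is $\varepsilon>0$, independent of $h$, such that $\mu'\ge\varepsilon$ whenever $|\mu|\le\varepsilon\sqrt r$ and $r$ is large. In that range $(\mu/\sqrt r)'\ge\varepsilon/(2\sqrt r)$. Hence an eigenvalue in the window $[-\varepsilon\sqrt r,\varepsilon\sqrt r]$ at a large time $r$ leaves through the top before time $2r$, and never returns.

*The window is never empty.* Take oriented normal coordinates $(x,y,z)$ with $v=\partial_z$ at the origin. Locally, $a$ is gauge equivalent to
$$r\big(\tfrac12(x\,dy-y\,dx)+O(x^2+y^2+z^2)\big),$$
independently of $h$. After dilation by $\sqrt r$, the coefficients of $r^{-1/2}D_a$ converge locally uniformly to those of the Euclidean operator $\mathcal D=D_{(x\,dy-y\,dx)/2}$. This operator annihilates $e^{-(x^2+y^2)/4}\chi_0$, where $\chi_0$ is a constant unit spinor with $\sigma(\partial_z)\chi_0=\chi_0$. A slowly varying cutoff gives a compactly supported $\varphi$ with $\|\mathcal D\varphi\|<\varepsilon\|\varphi\|$. So the window contains an eigenvalue for all large $r$, uniformly in $h$.

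Let $J(r,h)$ be the largest $j$ with $\mu_j(rv+h)\le\varepsilon\sqrt r$. We have shown that there is $r_*$ with $J(r',h)<J(r,h)$ whenever $r\ge r_*$ and $r'\ge2r$. By periodicity, $J(r_*,\cdot)$ is bounded above. So $J(r,h)\to-\infty$ uniformly in $h$. $\square$

We now truncate. Let $Y$ be the span of the eigenspinors of $D_0$ with eigenvalues in $[-n,n]$. Let $\Pi$ be the orthogonal projection onto $Y$, and put $A_a=\Pi D_a|_Y$. Write $Y_{\le t}(a)$ and $Y_{\ge t}(a)$ for the spectral subspaces of $A_a$. The symbol $\dim$ means real dimension.

For $a$ in a bounded subset of a finite-dimensional space of smooth fields, we have, uniformly,
$$\|\sigma(a)-\Pi\sigma(a)\Pi\|_{H^1\to L^2}=O(1/n), \tag{13}$$
because $\|1-\Pi\|_{H^1\to L^2}=O(1/n)$.

**Lemma 5.** *Given $r_1>0$, there is $r_2>r_1$ with the following property. For each compact $K\subset\mathcal H$ and all large $n$,*
$$\dim Y_{\le1}(r_2v+h)+\dim\mathcal H<\dim Y_{\le-1}(r_1v)\qquad(h\in K).$$

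*Proof.* Choose $j$ with $\mu_j(r_1v)<-1$. By Lemma 4, choose $r_2$ with $\mu_{j-\dim\mathcal H}(r_2v+h)>1$ for all $h$.

Label the eigenvalues of $A_a$ in nondecreasing order by consecutive integers, so that the labels agree with those of $D_0$ at $a=0$. By (13), the operators $A_{ta}\oplus D_0|_{Y^\perp}$ converge to $D_{ta}$ in the norm resolvent sense, uniformly for $t\in[0,1]$ and for the fields $a$ in the statement. So the eigenvalues converge with multiplicity. They are uniformly Lipschitz in $t$, so the labels, which match at $t=0$, also match at $t=1$. The two strict inequalities therefore hold for the truncations when $n$ is large, and the lemma follows by counting. $\square$

Call a field $b$ *positive* (respectively *negative*) if it is a finite, possibly empty, sum of eigenfields of curl with positive (respectively negative) eigenvalues.

**Lemma 6.** *For each $r>0$ there is $\delta(r)>0$ with the following property. Let $K\subset\mathcal H$ be compact and let $n$ be large, depending only on $r$ and $K$. Suppose that $h\in K$ and that $b$ is positive or negative with $|\operatorname{cs}(b)|\le\delta(r)r^2$. Then the form $\langle D_{rv+h+b}\varphi,\varphi\rangle$ is negative definite on $Y_{\le-1}(rv+h)$ and positive definite on $Y_{\ge1}(rv+h)$.*

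*Proof.* Put $a=rv+h$ and $G=1+|A_a|$. By (2) and (3), $\|\varphi\|_6\le C_r(\|D_a\varphi\|+\|\varphi\|)$, with $C_r$ independent of $h$. By (13) and ellipticity, $\|D_a\varphi\|\le2\|A_a\varphi\|+\|\varphi\|$ on $Y$ for large $n$. The hypothesis on $b$ gives $\|b\|_3^2\le C\|b\|_{H^{1/2}}^2\le C|\operatorname{cs}(b)|$. So for small $\delta(r)$, the operator $S=\Pi\sigma(b)|_Y$ satisfies
$$\|S\varphi\|\le\|b\|_3\|\varphi\|_6\le\tfrac14\|G\varphi\|.$$
The self-adjoint operator $G^{-1/2}SG^{-1/2}$ is similar to $SG^{-1}$, so its norm is at most $\frac14$. On each of the two subspaces this gives
$$|\langle S\varphi,\varphi\rangle|\le\tfrac14\langle G\varphi,\varphi\rangle\le\tfrac12|\langle A_a\varphi,\varphi\rangle|.\qquad\square$$

## 5. The deformation

Let $r(s)>0$ and $c(s)\ne1$ be continuous, piecewise smooth functions on $[0,1]$. Put $F(s,a)=P(r(s),a)-c(s)$. Call the path $(r,c)$ *admissible* if
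$$\partial_sF(s,a)>0\quad\text{whenever }F(s,a)=0\text{ and }(a,\psi)\text{ is a solution at }r(s).$$
This is required on each closed smooth piece, and we treat the finitely many pieces one at a time. In this section, constants may depend on the path.

For $N\ge1$, let $V=V^-\oplus\mathcal H\oplus V^+$ be the span of the divergence-free eigenfields of curl with eigenvalues in $[-N,N]$, split according to sign. It is finite-dimensional, and $v\in V^+$. Let $\pi$ be the orthogonal projection onto $V$.

**Lemma 7.** *For an admissible path and all large $N$, the following holds. If $a\in V$ and $F(s,a)=0$, there is $x\in V$ with*
$$\|x\|\le N,\qquad \partial_sF+\langle\nabla F,x\rangle>0. \tag{14}$$
*Given also a nonzero $\varphi\in\ker D_a$, we can choose $x$ so that in addition $\langle q(\varphi),x\rangle<0$.*

*Proof.* Put $b=a-rv$, so that the gradient in $a$ is $\nabla F=-2r^{-2}\operatorname{curl}b$. Since $|\operatorname{cs}(b)|=r^2|1-c|$, (1) gives $\|\operatorname{curl}b\|\ge1/C$. By (6),
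$$|\partial_sF|\le C(1+|E|)\le C\|\operatorname{curl}b\|.$$
Thus $x=N\nabla F/\|\nabla F\|$ satisfies (14) for large $N$.

Let $\psi\in\ker D_a$ and $q=q(\psi)$. The field $q$ is divergence-free, and the inclusion $W^{1,3/2}\subset L^2$ is compact. So (3) gives numbers $\varepsilon_N\to0$ with
$$\|\psi\|^2\le\|q\|\le\|\pi q\|+\varepsilon_N(\|\nabla^a\psi\|^2+\|\psi\|^2). \tag{15}$$
By (2),
$$\langle\operatorname{curl}b,\pi q\rangle=\langle\operatorname{curl}b,q\rangle\ge\|\nabla^a\psi\|^2-C\|\psi\|^2. \tag{16}$$
For large $N$, these inequalities imply $\pi q(\varphi)\ne0$. The supremum of $\langle\nabla F,x\rangle$ over the half-ball $\{x\in V:\|x\|\le N,\ \langle q(\varphi),x\rangle<0\}$ is then $N$ times the distance from $\nabla F$ to the ray $\mathbb R_{\ge0}\,\pi q(\varphi)$. So if the second assertion fails, some multiple $\psi$ of $\varphi$ satisfies
$$\partial_sF\le0,\qquad \|\operatorname{curl}b+\pi q(\psi)\|\le\frac CN\|\operatorname{curl}b\|. \tag{17}$$

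Suppose that this happens for a sequence $N\to\infty$. Squaring the second inequality and using (16), we get
$$\tfrac12\|\operatorname{curl}b\|^2+\|\pi q(\psi)\|^2+2\|\nabla^a\psi\|^2\le C\|\psi\|^2.$$
By (15), both sides are bounded. After translating by $\Gamma$, the fields $a$ are bounded in $H^1$, and by (3) so are the spinors $\psi$.

Pass to a subsequence along which $s$ converges and $(a,\psi)$ converges weakly in $H^1$ and strongly in $L^4$. Then $q(\psi)$ and $\pi q(\psi)$ have the same $L^2$ limit. By (17), the limit pair solves (SW), and it is smooth by elliptic regularity. Since $E$ and $\operatorname{cs}(a)$ converge, the limit has $F=0$ and $\partial_sF\le0$. This contradicts admissibility. $\square$

Write $\mathbb S(Y)$ for the unit sphere of $Y$. On $V\times\mathbb S(Y)$ define $m(a,\varphi)=\langle D_a\varphi,\varphi\rangle$. Its differential is
$$dm(x,y)=\langle q(\varphi),x\rangle+2\operatorname{Re}\langle A_a\varphi,y\rangle .$$

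**Proposition 8.** *Let $(r,c_1)$ and $(r,c_2)$ be admissible, with $c_1<c_2$. Fix a large $N$ and a compact set $Q\subset V$. For all large $n$ there is a homotopy*
$$(a_s,\varphi_s):Q\times\mathbb S(Y)\to V\times\mathbb S(Y),\qquad s\in[0,1],$$
*that starts at the inclusion, commutes with $\varphi\mapsto-\varphi$, and satisfies $\|a_s-a_0\|\le N$. Along each trajectory, each of the inequalities*
$$m(a_s,\varphi_s)\le0,\qquad P(r(s),a_s)\ge c_1(s),\qquad P(r(s),a_s)\ge c_2(s)$$
*holds for all $s$ if it holds at $s=0$.*

*Proof.* Let $F_i=P-c_i$, and let $Q'$ be the closed $(N+1)$-neighbourhood of $Q$ in $V$.

For large $n$, the second assertion of Lemma 7 also holds for $a\in Q'$ and unit spinors $\varphi\in\ker A_a$. To see this, take counterexamples with $n\to\infty$. Since $D_0\varphi=-\Pi\sigma(a)\varphi$, they are bounded in $H^1$. Along a subsequence, $(s,a)$ converges, and $\varphi$ converges in $L^2$ to a unit element of the limiting $\ker D_a$. The vector $x$ that Lemma 7 supplies at the limit then works for large $n$, a contradiction.

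For a smooth piece $I$ of the path, consider the compact set
$$Z=\{F_1F_2=0\}\subset I\times Q'\times\mathbb S(Y).$$
At each point of $Z$, exactly one $F_i$ vanishes. There is a tangent vector $(x,y)$ to $V\times\mathbb S(Y)$ that satisfies (14) for this $F_i$, and also $dm(x,y)<0$ if $m=0$:

- If $m\ne0$, take any $x$ satisfying (14), and $y=0$.
- If $m=0$ and $A_a\varphi\ne0$, take the same $x$, and $y=-tA_a\varphi$ with $t$ large. This is tangent to the sphere because $m=0$.
- If $A_a\varphi=0$, take $x$ from the previous paragraph, and $y=0$.

Extend each such vector to a neighbourhood, keeping $x$ constant. Shrink the neighbourhood so that (14) persists, the other $F_i$ does not vanish, and either $m\ne0$ throughout or $dm(x,y)<0$ throughout. Combine finitely many of these fields using nonnegative cutoffs whose sum is at most 1 and equals 1 on $Z$. Then average under $\varphi\mapsto-\varphi$.

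The resulting time-dependent field is compactly supported. It has $\|x\|\le N$ everywhere, satisfies (14) on $Z$, and has $dm(x,y)\le0$ on a neighbourhood of $\{m=0\}$. Its trajectories from $Q\times\mathbb S(Y)$ stay over $Q'$, so its flow has the required properties. $\square$

## 6. Proof of the theorem

**The route.** Take $\kappa,L,r_0$ from §3. Put $r_1=e\,r_0$, take $r_2$ from Lemma 5, and put $\delta_i=\delta(r_i)$ as in Lemma 6. The function
$$p(r)=\big(1+(r/\rho)^{1/4}\big)^{-4}$$
takes values in $(0,1)$ and satisfies $rp'=p^{5/4}-p$. Also, $rp(r)$ is increasing and less than $\rho$. Fix $\rho>L$ so large that
$$p(r_2)\ge\max(1-\delta_2,\ L/r_2).$$
By Proposition 3, fix $R>r_2$ such that no solution at $R$ has $L\le RP\le\rho$.

Define $r(s)$ and $c_1(s)<1<c_2(s)$ in four stages, each arrow being traversed at constant speed.

| Stage | $r$ | $c_1$ | $c_2$ |
|---|---|---|---|
| 1 | $r_1\searrow r_0$ | $L/r$ | $1+\big(\delta_1^{1/4}+\kappa\log(r_1/r)\big)^4$ |
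| 2 | $r_0\nearrow R$ | $L/r$ | $1+(\delta_1^{1/4}+\kappa)^4$ |
| 3 | $R$ | $L/R\nearrow p(R)$ | unchanged |
| 4 | $R\searrow r_2$ | $p(r)$ | unchanged |

Both paths are admissible, by Proposition 3.

- No solution has $P=c_1$ in stages 1–3. In stage 4 we have $L/r\le p(r)<1$, so (ii) gives $\partial_rP<dc_1/dr$. Since $r$ decreases, $\partial_sF_1>0$.
- No solution has $P=c_2$ in stages 2–4. In stage 1 we have $r\,dc_2/dr=-4\kappa(c_2-1)^{3/4}$, so (i) gives $\partial_rP<dc_2/dr$. Since $r$ decreases, $\partial_sF_2>0$.

**The family.** The route is independent of $N$ and $n$. Fix $N$ large, and define the compact discs
$$\Delta=\{b\in V^-:\operatorname{cs}(b)\ge-\delta_1r_1^2\},\qquad K=\{h\in\mathcal H:\|h\|\le N\}.$$
Then fix $n$ large enough for Lemmas 5 and 6, and for Proposition 8 with $Q=r_1v+\Delta$. Put $U=Y_{\le-1}(r_1v)$ and $d=\dim U$.

Apply the homotopy to the points $(r_1v+b,\varphi)$ with $(b,\varphi)\in\Delta\times\mathbb S(U)$. Initially $m<0$ by Lemma 6, and $P\ge1>c_1(0)$. If $b\in\partial\Delta$, then $P=c_2(0)$. At $s=1$ we therefore have
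$$m(a_1,\varphi_1)\le0,\qquad \operatorname{cs}(a_1-r_2v)\le\delta_2r_2^2. \tag{18}$$
For $b\in\partial\Delta$ we have $P>1$ throughout, that is, $\operatorname{cs}(a_s-r(s)v)<0$. So for these points the $V^-$-component $a_s^-$ never vanishes.

**The contradiction.** There is a real-linear map $\ell:Y\to\mathbb R^{d-1}$ that is injective on $Y_{\le1}(r_2v+h)$ for every $h\in K$. Indeed, for $h$ near any $h_0\in K$ and small $\eta>0$, the larger spaces $Y_{\le1+\eta}(r_2v+h)$ form a smooth vector bundle of rank $\dim Y_{\le1}(r_2v+h_0)$. By Lemma 5, the unit vectors in question are thus covered by finitely many smooth images of manifolds of dimension less than $d-1$. By Sard's theorem, a generic $\ell$ vanishes at none of these vectors.

Let $h_1$ be the harmonic part of $a_1$, which lies in $K$. Let $g(t)=\max(1-t,0)$, and define
$$\Psi:\Delta\times\mathbb S(U)\to V^-\times\mathbb R^{d-1},\qquad \Psi=\big(a_1^-,\ \ell\big(g(A_{r_2v+h_1})\varphi_1\big)\big).$$
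The first component is even in $\varphi$ and the second is odd. So $\Psi$ is a continuous section of a vector bundle over $\Delta\times\mathbb{RP}^{d-1}$ whose rank equals the dimension of the base.

Choose a real-linear surjection $\ell_0:U\to\mathbb R^{d-1}$. The section $(b,\ell_0\varphi)$ has exactly one zero, which is transverse. It is homotopic to $\Psi$ through sections with no boundary zeros: use $a_s^-$ in the first component and linear interpolation in the second. By invariance of the mod 2 count of zeros, $\Psi$ has a zero.

At this zero, $a_1=r_2v+h_1+b^+$ with $b^+\in V^+$, and $0\le\operatorname{cs}(b^+)\le\delta_2r_2^2$ by (18). The choice of $\ell$ gives $g(A_{r_2v+h_1})\varphi_1=0$, so $\varphi_1\in Y_{\ge1}(r_2v+h_1)$. Lemma 6 now gives $m(a_1,\varphi_1)>0$. This contradicts (18) and proves the theorem. $\blacksquare$
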